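\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bla}{\boldsymbol{\lambda}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Flexibility of Lyapunov exponents without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bochi, Katok, and Rodriguez Hertz on the Lyapunov spectra of conservative Anosov diffeomorphisms with simple dominated splitting. We perturb by rapidly oscillating shears, whose effect on the exponents is given by a quadratic identity that needs no control of return times.
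\end{abstract}

\maketitle

\section{Introduction}

\subsection{The flexibility problem}

Katok's flexibility program asks which values the invariants of a smooth dynamical system can take within a given class. For Lyapunov exponents with respect to volume, the basic result is due to Bochi, Katok, and Rodriguez Hertz \cite{BKRH}. Earlier, Hu, Jiang, and Jiang \cite{HJJ} had deformed conservative Anosov systems so as to make their metric entropy arbitrarily small. Later, Carrasco and Saghin \cite{CS} found Anosov diffeomorphisms whose top exponent exceeds that of their linear part.

The purpose of this note is to prove the main theorem of \cite{BKRH}, in its full generality, by a simpler method. The only previous proof that we know is the original one.

\subsection{Dominated splittings}\label{ss.facts}

Throughout, $M$ is a closed connected manifold\footnote{A boundary is formally allowed in \cite{BKRH}, but it is empty if there is a conservative Anosov diffeomorphism $f$. Otherwise, by preservation of volume, the Jacobian of $f^n|_{\partial M}$ would be comparable to the growth of a conormal covector. By hyperbolicity, the sum of the Jacobians of $f^{n}|_{\partial M}$ and $f^{-n}|_{\partial M}$ would tend uniformly to infinity, although its integral is constant.}
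of dimension $d\ge2$, with a smooth volume $m$ of total mass $1$. We fix $r\in\{2,3,\dots,\infty\}$ and write $\Diff^r_m(M)$ for the space of \emph{conservative}, that is, $m$-preserving, $C^r$ diffeomorphisms.

An invariant splitting $TM=E_1\oplus\dots\oplus E_k$ is \emph{dominated} for $f$ if, for some $n\ge 1$ and at every point, $Df^n$ stretches each unit vector of $E_i$ more than each unit vector of $E_{i+1}$. It is \emph{simple} if $k=d$. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F.dom}
A dominated splitting is continuous, is determined by the dimensions of its bundles, and varies continuously with $f$ in the $C^1$ topology. If $f$ has a dominated splitting $F_j\oplus G_j$ with $\dim F_j=j$ for each $1\le j<d$, then it has a simple one, and $F_j=E_1\oplus\dots\oplus E_j$. See \cite[Appendix~B]{BDV}.

\item\label{F.cone}
(Cone criterion.) Given a continuous metric and a continuous splitting $TM=E^+\oplus E^-$, let $\cC(\tau)\coloneqq\{v^++v^- : \|v^-\|\le\tau\|v^+\|\}$. If $Df(\cC(1))\subset\cC(\theta)$ for some $\theta<1$, then $f$ has a dominated splitting $F\oplus G$ such that $\dim F=\dim E^+$, $F\subset\cC(\theta)$, and no nonzero vector of $G$ lies in $\cC(1)$. See \cite[Proposition~2.2]{Samba} and \cite[\S2.2]{CP}.

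\item\label{F.erg}
Conservative $C^2$ Anosov diffeomorphisms are ergodic \cite{Anosov}.
\end{enumerate}

Let $\cA_u\subset\Diff^r_m(M)$ be the set of Anosov diffeomorphisms that have a simple dominated splitting and an unstable bundle of dimension $u$. For $f\in\cA_u$, that bundle is $E_1\oplus\dots\oplus E_u$, and the \emph{Lyapunov spectrum} $\bla(f)$ is the vector with entries $\lambda_i(f)=\int\log\|Df|_{E_i}\|\dd m$. They decrease strictly and add up to zero.

We denote partial sums by a hat: $\hat\xi_j\coloneqq\xi_1+\dots+\xi_j$. Thus
\begin{equation}\label{e.det}
\hat\lambda_j(f)=\int\log\big|\det Df|_{E_1\oplus\dots\oplus E_j}\big|\dd m .
\end{equation}
Any continuous metric on $E_1\oplus\dots\oplus E_j$ may be used here, because a change of metric adds a coboundary to the integrand. By \ref{F.dom}, the map $\bla$ is continuous on $\cA_u$.

\subsection{Formulation of the result}

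\begin{theorem}[{\cite[Theorem~1.5]{BKRH}}]\label{t.main}
Let $f\in\cA_u$, and suppose that $\bxi\in\R^d$ satisfies:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\xi_1>\dots>\xi_u>0>\xi_{u+1}>\dots>\xi_d$;
\item $\bla(f)$ strictly majorizes $\bxi$, meaning that $\hat\xi_j<\hat\lambda_j(f)$ for $1\le j<d$, and $\hat\xi_d=0$.
\end{enumerate}
Then $f$ can be joined, by a $C^r$-continuous path in $\cA_u$, to a diffeomorphism whose Lyapunov spectrum is $\bxi$.
\end{theorem}

\subsection{Comments on the proof}

The task is to lower the sums $\hat\lambda_j$ independently, by amounts that depend on $f$ only through the gaps of its spectrum. When $f$ is replaced by $f\circ g$, the change in $\hat\lambda_j$ contains a term that couples $Dg$ with the slope $P$ of the new invariant $j$-dimensional bundle. This slope depends on the entire past of the orbit.

In \cite{BKRH}, which builds on Shub--Wilkinson \cite{SW} and Baraviera--Bonatti \cite{BB}, that term is made negligible. The support of $g$ is placed in the base of a high Rokhlin tower, so that $P$ has almost died out when an orbit comes back. This calls for a theory of damping perturbations, with cone fields built floor by floor. The base is filled with Lyapunov balls by Vitali's theorem, and each ball carries a composition of twists, which is analyzed through its minors and Jensen's inequality.

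We keep the coupling term and complete the square. In the plane $E_j\oplus E_{j+1}$, our $Dg$ is essentially the shear along the diagonal
\[
\begin{pmatrix}1+b&-b\\ b&1-b\end{pmatrix},
\]
where $b$ is a function of size $\epsilon$ with negligible mean. If this shear changes the slope from $P$ to $\tilde P$, then its contribution to the integrand of \eqref{e.det} is
\[
b-\tfrac12\big(|\tilde P|^2-|P|^2\big)+O(\epsilon^3).
\]
Now $Df$ takes the slope $\tilde P$ back to $P$, and it contracts slopes. By invariance of volume, $|\tilde P|^2$ therefore has a larger integral than $|P|^2$. So $\hat\lambda_j$ drops, however often orbits return to the support of $g$. No towers, damping, or Vitali coverings are needed, and cones of constant opening suffice. Different indices $j$ are handled by shears with disjoint supports.

Three ingredients are taken from \cite{BKRH}: the reduction to a step of uniform size, the metric of Lemma~\ref{l.metric}, and the use of a topological argument to hit the target exactly. They are short, and we include the proofs.

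Other ideas also have precedents. Localized oscillating shears are a standard tool of convex integration; see \cite{MS}. Global shears of tori are used to move exponents in \cite{SW,Andersson}, for example. Second order expansions of exponents were obtained by Ruelle \cite{Ruelle} near toral maps, and by Saghin, Valenzuela-Henr\'iquez, and V\'asquez \cite{SVV} for dominated splittings; see \cite{VV} for rotated cocycles. Those expansions concern a fixed system, whereas we need an estimate that is uniform in $f$. Integrating the equation for the slope against an invariant measure, so as to extract a square, goes back to Hopf \cite{Hopf} and Freire--Ma\~n\'e \cite{FM}. Finally, we check hyperbolicity with a quadratic form, following Lewowicz \cite{Lew}.

\subsection{Organization of the paper}

Section~\ref{s.reduction} derives the theorem from Proposition~\ref{p.step}. Section~\ref{s.metric} provides a metric and coordinates, and Section~\ref{s.shears} constructs the shears. The proposition is proved in Section~\ref{s.proof}.

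\section{Reduction to a uniform step}\label{s.reduction}

Fix $u$, and consider the following concave function on $\R^d$:
\[
\gap(\bxi)\coloneqq\min\{\xi_1-\xi_2,\ \dots,\ \xi_{d-1}-\xi_d,\ \xi_u,\ -\xi_{u+1}\}.
\]

\begin{proposition}[Uniform step]\label{p.step}
For every $\sigma>0$ there is $\delta>0$ with the following property. If $f\in\cA_u$ satisfies $\gap(\bla(f))>\sigma$, and $a_1,\dots,a_{d-1}\in(0,\delta)$, then a path in $\cA_u$ joins $f$ to some $\tilde f$ with
\[
\hat\lambda_j(\tilde f)=\hat\lambda_j(f)-a_j\qquad(1\le j<d).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $\sigma>0$ smaller than both $\gap(\bla(f))$ and $\gap(\bxi)$. By concavity, $\gap>\sigma$ on the segment from $\bla(f)$ to $\bxi$. Let $\delta$ be given by the proposition, and choose $n$ so large that all the positive numbers $a_j\coloneqq(\hat\lambda_j(f)-\hat\xi_j)/n$ are less than $\delta$. Apply the proposition $n$ times with these numbers, and concatenate the paths. This is legitimate because after $i$ steps the spectrum is the point $\bla(f)+\frac in(\bxi-\bla(f))$ of the segment.
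\end{proof}

\section{Lyapunov metrics and coordinates}\label{s.metric}

\begin{lemma}[Lyapunov metric]\label{l.metric}
Let $f\in\cA_u$ satisfy $\gap(\bla(f))>\sigma>0$, and let $0<\epsilon<\frac12$. There is a continuous Riemannian metric that makes $E_1,\dots,E_d$ orthogonal and for which the vector $\bchi$ of functions $\chi_i\coloneqq\log\|Df|_{E_i}\|$ has these properties:
\begin{enumerate}[label=\upshape(\alph*)]
\item $\gap(\bchi(x))>0$ for all $x\in M$;
\item the open set $U\coloneqq\{x:\gap(\bchi(x))>\sigma\}$ has measure $m(U)>1-\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from any metric $\|\cdot\|_0$. Declare the line bundles $E_i$ to be orthogonal, and give each of them the norm
\[
\|v\|\coloneqq\prod_{l=0}^{n-1}\|Df^lv\|_0^{1/n}.
\]
Then $\chi_i=\frac1n\log\|Df^n|_{E_i}\|_0$. Domination and hyperbolicity give (a) for all large $n$. By \ref{F.erg} and Birkhoff's theorem, $\bchi\to\bla(f)$ almost everywhere as $n\to\infty$, so (b) also holds for all large $n$.
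\end{proof}

Fix such a metric. A \emph{frame} is a Borel choice of a unit vector in each $E_i(x)$. It identifies every tangent space isometrically with $\R^d$, in such a way that
\begin{equation}\label{e.diag}
Df(x)=\diag\big(\pm e^{\chi_1(x)},\dots,\pm e^{\chi_d(x)}\big).
\end{equation}
In a chart, we let $L(x)$ be the matrix whose columns are the coordinates of the vectors of the frame.

\begin{lemma}[Coordinates]\label{l.charts}
For every $\eta>0$ there are a frame and finitely many smooth charts with disjoint domains in $U$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item the union $W$ of the domains has measure $m(W)>\frac12$;
\item in each chart, $m$ has constant density and $\|L^{\pm1}-I\|\le\eta/10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point $x\in U$, take a continuous frame and smooth coordinates. Replacing the first coordinate by a primitive, in that variable, of the density of $m$, we make the density constant. A further linear change makes $L(x)=I$. Then (b) holds on a small coordinate ball around $x$. Finitely many such balls cover a set of measure greater than $\frac12$. Remove from each ball the closures of the preceding ones; the union loses only a null set. Outside the resulting domains, choose the frame in any Borel way.
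\end{proof}

\section{Oscillating shears}\label{s.shears}

Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. For $1\le j<d$, put
\[
N_j\coloneqq(e_j+e_{j+1})(e_j-e_{j+1})^{\mathsf T}.
\]
This matrix has the block $\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$ in rows and columns $j,j+1$, and zeros elsewhere. We have $N_j^2=0$ and $\|N_j\|=2$.

\begin{lemma}[Shears]\label{l.shears}
In the setting of Lemma~\ref{l.metric}, let $0<\eta<1$. There exist a frame, smooth functions $s_1,\dots,s_{d-1}\colon M\to[-1,1]$ with disjoint supports, and a smooth family $(g_t)_{t\in[0,1]^{d-1}}$ of conservative diffeomorphisms, compactly supported in $U$ and with $g_0=\id$, such that
\begin{equation}\label{e.moments}
\Big|\int s_j\dd m\Big|\le\eta,\qquad \int s_j^2\dd m\ge\frac1{4d},
\end{equation}
and such that, with derivatives written in the frame,
\begin{equation}\label{e.Dg}
\Big\|Dg_t(x)-I-\sum_{j}t_js_j(x)N_j\Big\|\le\eta\qquad\text{for all $x$ and $t$.}
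\end{equation}
\end{lemma}

\begin{proof}
Take the frame and the charts of Lemma~\ref{l.charts}, and call the coordinates $y_1,\dots,y_d$. The set $W$ contains $d-1$ disjoint compact sets, each of measure greater than $1/(2d)$. Hence there are smooth functions $\beta_j\colon M\to[0,1]$ with disjoint compact supports in $W$ and with $\int\beta_j^2\dd m>1/(2d)$. For a large number $k$, define in each chart
\[
s_j\coloneqq\beta_j\cos\big(k(y_j-y_{j+1})\big),\qquad
X_j\coloneqq\frac1{k^2}\Big(\frac{\partial s_j}{\partial y_{j+1}}\,e_j-\frac{\partial s_j}{\partial y_j}\,e_{j+1}\Big),
\]
and extend by zero. The vector field $X_j$ is divergence free, and $s_j$ is constant along its orbits. Let $g_t$ be the time-one map of $\sum_j t_jX_j$. Near the support of $\beta_j$ it is the time-$t_j$ map of $X_j$, and outside these supports it is the identity.

Let $k\to\infty$. By the Riemann--Lebesgue lemma, $\int s_j\dd m\to0$ and $\int s_j^2\dd m\to\frac12\int\beta_j^2\dd m$. So \eqref{e.moments} holds for large $k$.

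In $DX_j$, the terms in which a derivative falls on $\beta_j$ tend to zero. Thus, in coordinates, $DX_j=s_jN_j+o(1)$ uniformly. Since $s_j$ is constant along orbits, the variational equation and Gronwall's inequality show that the time-$t_j$ map of $X_j$ has Jacobian matrix
\[
\exp(t_js_jN_j)+o(1)=I+t_js_jN_j+o(1),
\]
uniformly in the point and in $t_j\in[0,1]$. To pass from the coordinates to the frame, we multiply by $L(g_tx)^{-1}$ on the left and by $L(x)$ on the right. This changes the matrix by at most $3\big((1+\eta/10)^2-1\big)+o(1)\le\frac23\eta+o(1)$. So \eqref{e.Dg} holds for large $k$.
\end{proof}

\section{Proof of the uniform step}\label{s.proof}

Fix $\sigma>0$. In this section, \emph{the constants implied by $O(\cdot)$, and the meaning of ``$\epsilon$ is small'', depend only on $d$ and $\sigma$.}

Let $\epsilon>0$ be small, let $0<\eta\le\epsilon^3$, and let $f\in\cA_u$ satisfy $\gap(\bla(f))>\sigma$. Apply Lemmas~\ref{l.metric} and~\ref{l.shears}, and define
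\[
f_t\coloneqq f\circ g_t,\qquad t\in[0,\epsilon]^{d-1}.
\]
This is a continuous family in $\Diff^r_m(M)$, with $f_0=f$. All vectors and derivatives will be written in the frame. If $x\in U$, then $g_tx\in U$ and $\|Dg_t(x)-I\|\le3\epsilon$. If $x\notin U$, then $g_tx=x$ and $Dg_t(x)=I$.

\subsection{Domination and hyperbolicity}

\begin{lemma}\label{l.cones}
If $\epsilon$ is small, then $f_t\in\cA_u$ for all $t$. Moreover, for $1\le j<d$, the sum $F_j$ of the first $j$ bundles of $f_t$ is at each point $x$ the graph of a linear map $P(x)\colon\R^j\to\R^{d-j}$, with $P(x)=O(\epsilon)$.
\end{lemma}

\begin{proof}
Fix $j$, write $v=(v^+,v^-)\in\R^j\times\R^{d-j}$, and call $\|v^-\|/\|v^+\|$ the slope of $v$. Choose $K=K(\sigma)$ with $e^{-\sigma}(1+6/K)<1$. Let $\epsilon$ be so small that
\[
K\epsilon\le1\qquad\text{and}\qquad e^{-\sigma}(1+6/K)<1-6\epsilon .
\]
Suppose that $v\in T_xM$ has slope at most $\tau$, where $\tau\in[K\epsilon,1]$. If $x\in U$, then $\|Dg_tv-v\|\le6\epsilon\|v^+\|$. So, by \eqref{e.diag}, the slope of $Df_tv$ is at most
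\[
e^{-\sigma}\,\frac{\tau+6\epsilon}{1-6\epsilon}\le\frac{e^{-\sigma}(1+6/K)}{1-6\epsilon}\,\tau .
\]
If $x\notin U$, it is at most $e^{-\gamma}\tau$, where $\gamma\coloneqq\min_M\gap(\bchi)>0$. Hence there is $\theta<1$ such that
\begin{equation}\label{e.cones}
Df_t(\cC(\tau))\subset\cC(\theta\tau)\qquad\text{for all }\tau\in[K\epsilon,1].
\end{equation}
By \ref{F.cone}, $f_t$ has a dominated splitting $F_j\oplus G_j$ with $\dim F_j=j$ and $F_j\subset\cC(\theta)$. Since $F_j$ is invariant, \eqref{e.cones} forces the largest slope of its vectors to be less than $K\epsilon$. This is the bound on $P$. As $j$ is arbitrary, $f_t$ has a simple dominated splitting, by \ref{F.dom}.

Now take $j=u$, and let $Q(v)\coloneqq\|v^+\|^2-\|v^-\|^2$. By \eqref{e.diag},
\[
Q(Df_tv)-Q(v)\ge
\begin{cases}
\big(1-e^{-2\sigma}-O(\epsilon)\big)\|v\|^2&\text{if }x\in U,\\
\big(1-e^{-2\gamma}\big)\|v\|^2&\text{if }x\notin U.
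\end{cases}
\]
For small $\epsilon$, this gives $Q(Df_tv)-Q(v)\ge c\,|Q(v)|$ on $TM$, for some $c\in(0,1)$. By \ref{F.cone}, the continuous form $Q$ is positive definite on $F_u$ and negative definite on $G_u$. So $Df_t$ multiplies $|Q|$ by at least $1+c$ on $F_u$, and by at most $1-c$ on $G_u$. Thus $f_t$ is Anosov, with unstable bundle $F_u$.
\end{proof}

The numbers $\gamma$, $\theta$, and $c$ depend on $f$, but they did not affect the choice of $\epsilon$ and will not appear again.

\subsection{The drop of the exponents}

Let $\Delta_j(t)\coloneqq\hat\lambda_j(f)-\hat\lambda_j(f_t)$.

\begin{lemma}\label{l.drop}
If $\epsilon$ is small, then for all $t\in[0,\epsilon]^{d-1}$ and $1\le j<d$,
\begin{align}
t_j=0\quad&\Longrightarrow\quad\Delta_j(t)=O(\eta),\label{e.face0}\\
t_j=\epsilon\quad&\Longrightarrow\quad\Delta_j(t)\ge\frac{1-e^{-2\sigma}}{32d}\,\epsilon^2-O(\epsilon^3).\label{e.face1}
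\end{align}
\end{lemma}

\begin{proof}
Fix $j$ and $t$, and let $P$ be as in Lemma~\ref{l.cones}. Define matrix functions $A$, $B$, $\tilde P$ on $M$ by
\[
Dg_t\begin{pmatrix}I\\P\end{pmatrix}=\begin{pmatrix}A\\B\end{pmatrix},\qquad\tilde P\coloneqq BA^{-1}.
\]
Here $A=I+O(\epsilon)$ is a $j\times j$ matrix, and the graph of $\tilde P(x)$ is $Dg_t(F_j(x))$.

Give $F_j$ the norm $\|v^+\|$. Then the Jacobian of $Df_t$ on $F_j(x)$ equals $e^{\hat\chi_j(g_tx)}\det A(x)$. Since $g_t$ preserves $m$, formula \eqref{e.det} gives
\begin{equation}\label{e.drop}
\Delta_j(t)=-\int\log\det A\dd m .
\end{equation}

\emph{Step 1: a pointwise identity.}
Put $b\coloneqq t_js_j$. Let $Z$ be the lower left $(d-j)\times j$ block of $N_j$. Its only nonzero entry is a $1$ in the upper right corner. Let $p$ be the entry of $P$ in that corner. We claim that
\begin{equation}\label{e.two}
\det A=1+b-bp+O(\eta),\qquad\tilde P=P+bZ+O(\epsilon^2).
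\end{equation}
Indeed, the functions $s_i$ have disjoint supports, so at each point \eqref{e.Dg} reads $Dg_t=I+t_is_iN_i+O(\eta)$ for a single index $i$, with the other functions vanishing there.
\begin{itemize}
\item If $i\ne j$, then $b=0$, and $I+t_is_iN_i$ is block diagonal with unipotent blocks. So $\det A=1+O(\eta)$ and $B=P+O(\epsilon^2)$.
\item If $i=j$, then up to $O(\eta)$ the matrix $A$ differs from $I$ only in its last row, whose diagonal entry is $1+b-bp$. Moreover, $B=P+bZ+O(\epsilon^2)$.
\end{itemize}
In both cases $\tilde P=B+O(\epsilon^2)$, and the claim follows. If $t_j=0$, then $b\equiv0$, so \eqref{e.drop} and \eqref{e.two} already give \eqref{e.face0}.

Write $|\cdot|$ for the Hilbert--Schmidt norm. Since $b$ and $P$ are $O(\epsilon)$ and $\eta\le\epsilon^3$, we deduce from \eqref{e.two} that
\begin{align*}
\log\det A&=b-bp-\tfrac12b^2+O(\epsilon^3),\\
|\tilde P|^2-|P|^2&=2bp+b^2+O(\epsilon^3).
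\end{align*}
Therefore
\begin{equation}\label{e.key}
\log\det A=b-\tfrac12\big(|\tilde P|^2-|P|^2\big)+O(\epsilon^3).
\end{equation}

\emph{Step 2: integration.}
Let $S\coloneqq\int|P|^2\dd m$ and $\tilde S\coloneqq\int|\tilde P|^2\dd m$. By \eqref{e.moments}, $\int b\dd m=O(\epsilon^3)$. So \eqref{e.drop} and \eqref{e.key} yield
\begin{equation}\label{e.S1}
\Delta_j(t)=\tfrac12(\tilde S-S)+O(\epsilon^3).
\end{equation}
Since $F_j$ is invariant, the diagonal matrix $Df(g_tx)$ takes the graph of $\tilde P(x)$ to the graph of $P(f_tx)$. Thus $|P(f_tx)|\le e^{-\sigma}|\tilde P(x)|$ for $x\in U$. The complement of $U$ has measure less than $\epsilon$, and $|P|^2=O(\epsilon^2)$ everywhere. As $f_t$ preserves $m$, we get
\begin{equation}\label{e.S2}
S=\int|P\circ f_t|^2\dd m\le e^{-2\sigma}\tilde S+O(\epsilon^3).
\end{equation}
Next, \eqref{e.two} gives $b^2=|\tilde P-P|^2+O(\epsilon^3)$, and hence
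\begin{equation}\label{e.S3}
\int b^2\dd m\le2\tilde S+2S+O(\epsilon^3)\le4\tilde S+O(\epsilon^3).
\end{equation}
Combining \eqref{e.S1}, \eqref{e.S2}, and \eqref{e.S3}, we obtain
\[
\Delta_j(t)\ge\frac{1-e^{-2\sigma}}2\,\tilde S-O(\epsilon^3)\ge\frac{1-e^{-2\sigma}}8\int b^2\dd m-O(\epsilon^3).
\]
If $t_j=\epsilon$, then $\int b^2\dd m\ge\epsilon^2/(4d)$ by \eqref{e.moments}. This proves \eqref{e.face1}.
\end{proof}

\subsection{Conclusion}

We use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map $\Phi\colon[0,\epsilon]^n\to\R^n$ has a zero provided that, for each $j$, we have $\Phi_j\le0$ on the face $t_j=0$ and $\Phi_j\ge0$ on the face $t_j=\epsilon$.

\begin{proof}[Proof of Proposition~\ref{p.step}]
Fix $\epsilon=\epsilon(d,\sigma)$ so small that Lemmas~\ref{l.cones} and~\ref{l.drop} hold and the right-hand side of \eqref{e.face1} is at least
\[
\delta\coloneqq\frac{1-e^{-2\sigma}}{64d}\,\epsilon^2 .
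\]
Given $f$ and $a_1,\dots,a_{d-1}\in(0,\delta)$, choose $\eta\in(0,\epsilon^3]$ so small that the bound in \eqref{e.face0} is less than $\min_ja_j$, and form the family $(f_t)$. It lies in $\cA_u$, so the functions $\Delta_j-a_j$ are continuous. By Lemma~\ref{l.drop}, $\Delta_j-a_j$ is negative on the face $t_j=0$ and positive on the face $t_j=\epsilon$. Hence there is a parameter $t^*$ with $\Delta_j(t^*)=a_j$ for all $j$. The required path is $(f_{\tau t^*})_{\tau\in[0,1]}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andersson}
\textsc{Andersson, M.} --
Stably ergodic endomorphisms with positive Lyapunov exponents.
Preprint arXiv:2610.17000.

\bibitem{Anosov}
\textsc{Anosov, D.V.} --
Geodesic flows on closed Riemannian manifolds of negative curvature.
\textit{Trudy Mat.\ Inst.\ Steklov.} 90 (1967).

\bibitem{BB}
\textsc{Baraviera, A.T.; Bonatti, C.} --
Removing zero Lyapunov exponents.
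\textit{Ergodic Theory Dynam.\ Systems} 23 (2003), 1655--1670.

\bibitem{BKRH}
\textsc{Bochi, J.; Katok, A.; Rodriguez Hertz, F.} --
Flexibility of Lyapunov exponents.
\textit{Ergodic Theory Dynam.\ Systems} 42 (2022), 554--591. arXiv:1908.07891.

\bibitem{BDV}
\textsc{Bonatti, C.; D\'iaz, L.J.; Viana, M.} --
\textit{Dynamics beyond uniform hyperbolicity.}
Encyclopaedia of Mathematical Sciences, 102. Springer, Berlin, 2005.

\bibitem{CS}
\textsc{Carrasco, P.D.; Saghin, R.} --
Extended flexibility of Lyapunov exponents for Anosov diffeomorphisms.
\textit{Trans.\ Amer.\ Math.\ Soc.} 375 (2022), 3411--3449.

\bibitem{CP}
\textsc{Crovisier, S.; Potrie, R.} --
\textit{Introduction to partially hyperbolic dynamics.}
Lecture notes, ICTP, Trieste, 2015.

\bibitem{FM}
\textsc{Freire, A.; Ma\~n\'e, R.} --
On the entropy of the geodesic flow in manifolds without conjugate points.
\textit{Invent.\ Math.} 69 (1982), 375--392.

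\bibitem{Hopf}
\textsc{Hopf, E.} --
Closed surfaces without conjugate points.
\textit{Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} 34 (1948), 47--51.

\bibitem{HJJ}
\textsc{Hu, H.; Jiang, M.; Jiang, Y.} --
Infimum of the metric entropy of volume preserving Anosov systems.
\textit{Discrete Contin.\ Dyn.\ Syst.} 37 (2017), 4767--4783.

\bibitem{Kulpa}
\textsc{Kulpa, W.} --
The Poincar\'e--Miranda theorem.
\textit{Amer.\ Math.\ Monthly} 104 (1997), 545--550.

\bibitem{Lew}
\textsc{Lewowicz, J.} --
Lyapunov functions and topological stability.
\textit{J.\ Differential Equations} 38 (1980), 192--209.

\bibitem{MS}
\textsc{M\"uller, S.; \v{S}ver\'ak, V.} --
Convex integration with constraints and applications to phase transitions and partial differential equations.
\textit{J.\ Eur.\ Math.\ Soc.} 1 (1999), 393--422.

\bibitem{Ruelle}
\textsc{Ruelle, D.} --
Perturbation theory for Lyapunov exponents of a toral map: extension of a result of Shub and Wilkinson.
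\textit{Israel J.\ Math.} 134 (2003), 345--361.

\bibitem{SVV}
\textsc{Saghin, R.; Valenzuela-Henr\'iquez, P.; V\'asquez, C.H.} --
Regularity of Lyapunov exponents for diffeomorphisms with dominated splitting.
arXiv:2002.08459.

\bibitem{Samba}
\textsc{Sambarino, M.} --
A (short) survey on dominated splittings.
\textit{Mathematical Congress of the Americas}, 149--183, Contemp.\ Math., 656, Amer.\ Math.\ Soc., 2016.

\bibitem{SW}
\textsc{Shub, M.; Wilkinson, A.} --
Pathological foliations and removable zero exponents.
\textit{Invent.\ Math.} 139 (2000), 495--508.

\bibitem{VV}
\textsc{Valenzuela-Henr\'iquez, P.; V\'asquez, C.H.} --
Lyapunov exponents for families of rotated linear cocycles.
arXiv:1503.07080.

\end{thebibliography}
\end{document}
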